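# The exterior Dirichlet problem for Hessian quotient equations: sharp threshold, regularity above it, and the optimal class of domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\sigma_k(D^2u)/\sigma_l(D^2u)=g$ outside a bounded set $D\subset\mathbb R^n$, with Dirichlet data and prescribed asymptotics $u=P+c+o(1)$. Earlier existence theorems for general data require $D$ to be convex or star-shaped and $c$ to be sufficiently large. We prove that a viscosity solution exists exactly when $c\ge c_*$, which answers a question of Jiang, Li and Li. We show that $c_*$ is finite for all smooth boundary data if and only if $\partial D$ is strictly $(k-1)$-convex and $\overline D$ equals its $k$-convex hull. On these domains the solution is smooth up to the boundary for every $c>c_*$. At $c=c_*$ it is Lipschitz but not $C^{1,1}$ near $\partial D$.

## 1. Introduction

Let $n\ge3$, $0\le l<k\le n$ and $k\ge2$. (The case $k=1$ is the Poisson equation.) For a symmetric matrix $M$, let $\sigma_j(M)$ be the $j$-th elementary symmetric function of its eigenvalues, with $\sigma_0=1$. Put
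$$\Gamma=\{M:\sigma_1(M),\dots,\sigma_k(M)>0\},\qquad S=\sigma_k/\sigma_l,\qquad F=S^{1/(k-l)} .$$

Throughout, $D\subset\mathbb R^n$ is a nonempty bounded open set with $C^2$ boundary, and $\Omega=\mathbb R^n\setminus\overline D$ is connected. The function $g\in C(\overline\Omega)$ is positive, and $\varphi\in C(\partial D)$. We look for viscosity solutions $u\in C(\overline\Omega)$ of
$$S(D^2u)=g\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial D,\qquad \lim_{|x|\to\infty}(u-P)=c. \tag{$D_c$}$$
The basic case is
$$P=Q:=\tfrac12x^TAx+b\cdot x,\qquad A\in\Gamma,\quad S(A)=1.$$

### 1.1 Known results

For the Monge–Ampère equation, $(k,l)=(n,0)$, solvability for large $c$ outside a strictly convex domain is due to Caffarelli–Li [CL] and Bao–Li–Zhang [BLZ]. Li–Lu [LLu] proved that for this equation there is a sharp threshold $c_*$. Wang–Bao [WB] studied the optimal conditions on its boundary data and domain.

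For Hessian and Hessian quotient equations with $g\equiv1$, viscosity solutions for large $c$ were constructed by Bao–Li–Li [BLL] and Li–Li [LL].

Jiang–Li–Li [JLL, Theorem 1.1] treated quotients with $g=1+O(|x|^{-\beta})$, $\beta>2$. They assume that $D$ is strictly convex, $c$ is large, $A>0$, and a certain exponent $\vartheta(A)\le n(k-l)/k$ exceeds $2$. Their error term is $O(|x|^{2-\min\{\beta,\vartheta(A)\}})$, with a logarithm if $\beta=\vartheta(A)$. At the end of their Section 3 they ask whether the theorem of Li–Lu holds for general $(k,l)$. See also Dai–Bao–Wang [DBW], which includes a study of radial solutions.

Li–Xiao [LX] obtained smooth solutions of $k$-Hessian equations outside star-shaped, strictly $(k-1)$-convex domains.

The strongest result for quotients that I know is due to Liao–Bao [LB]. They take $D$ strictly star-shaped and strictly $(k-1)$-convex, with $\partial D,\varphi\in C^{m,\alpha}$ and $g\in C^{m-2,\alpha}$, $m\ge4$. They allow any $A\in\Gamma$ with $S(A)=1$. If $g$ is bounded in $C^2$ and satisfies an integral tail condition $(\mathrm H_A)$, they construct a classical solution with $D^2u\to A$. Under power decay of $g-1$ and its derivatives, they solve $(D_c)$ classically for all sufficiently large $c$. They obtain the error bound (1.2) below and its analogues for derivatives.

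### 1.2 Definitions

Fix $A\in\Gamma$ with $S(A)=1$. The matrix $a=F'(A)$ is positive definite. Set $\rho(x)=(x^Ta^{-1}x)^{1/2}$.

A **profile** is a function $P$, of class $C^2$ outside a compact set, such that $D^2P\to A$ at infinity and
$$|g-S(D^2P)|\le\omega(\rho)\quad\text{for large }|x|. \tag{1.1}$$
Here $\omega\ge0$ is continuous on $[1,\infty)$, $\omega(r)\to0$, and $\int_1^\infty r\,\omega(r)\,dr<\infty$. From now on $P$ is any profile. In particular $g\to1$ at infinity.

If $g=1+O(|x|^{-\beta})$ with $\beta>2$, then $Q$ is a profile. In Section 8 we show that profiles also exist under $(\mathrm H_A)$, and for non-radial $g$ with arbitrarily slow power decay.

Let $d=\operatorname{dist}(\cdot,D)$ on $\overline\Omega$. On $\partial D$ let $\nu=\nabla d$, $T=\nu^\perp$ and $\mathrm{II}=D^2d|_T$, so that $\mathrm{II}>0$ for a ball. Let $\Gamma'$ be the cone of quadratic forms on a hyperplane with $\sigma_1,\dots,\sigma_{k-1}>0$. The boundary is **strictly $(k-1)$-convex** if $\mathrm{II}\in\Gamma'$ everywhere.

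A $C^2$ function $\psi$ *touches $w$ from above* at $x$ if $w-\psi$ has a local maximum at $x$. A continuous function $w$ is **$k$-convex** if $D^2\psi(x)\in\overline\Gamma$ for all such $\psi$ and $x$. The **$k$-convex hull** of a compact set $K$ is
$$\widehat K=\{x:\ w(x)\le\max_Kw\ \text{ for every $k$-convex function $w$ on }\mathbb R^n\}.$$
Our geometric condition is:

> **(G)** $\partial D$ is strictly $(k-1)$-convex, and $\overline D$ equals its $k$-convex hull.

We call the data **regular** if, for some integer $m\ge4$ and some $\alpha\in(0,1)$,
$$\partial D\in C^{m,\alpha},\qquad \varphi\in C^{m,\alpha}(\partial D),\qquad g\in C^{m-2,\alpha}_{\rm loc}(\overline\Omega),\qquad \sup_\Omega|Dg|<\infty .$$

### 1.3 Results

**Theorem 1 (sharp threshold).**

(a) There is $c_*\in(-\infty,+\infty]$ such that $(D_c)$ has a viscosity solution if and only if $c\ge c_*$. The solution $u_c$ is unique.

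(b) If $D$ satisfies (G) and $\varphi\in C^2(\partial D)$, then $c_*<\infty$.

(c) If $P=Q$ and $g=1+O(|x|^{-\beta})$ with $\beta>2$, then for every $c\ge c_*$
$$u_c-Q-c=\begin{cases}O(|x|^{2-\min\{\beta,n\}}),&\beta\ne n,\\ O(|x|^{2-n}\log|x|),&\beta=n.\end{cases}\tag{1.2}$$

**Theorem 2 (sharp range of regularity).** Let $D$ satisfy (G) and let the data be regular.

(a) For every $c>c_*$ we have $u_c\in C^{m,\alpha}_{\rm loc}(\overline\Omega)$, $D^2u_c\in\Gamma$ on $\overline\Omega$, and $D^2u_c\to A$ at infinity.

(b) The function $u_{c_*}$ is locally Lipschitz on $\overline\Omega$. For every $\delta>0$, $u_{c_*}\notin W^{2,\infty}(\{0<d<\delta\})$.

Thus $(D_c)$ has a solution in $C^2(\overline\Omega)$ if and only if $c>c_*$.

**Theorem 3 (the optimal class of domains).** Let $\partial D$ and $g$ be regular. The following are equivalent.

1. $D$ satisfies (G).
2. For every $\varphi\in C^2(\partial D)$, $(D_c)$ has a viscosity solution for some $c$.
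3. For $\varphi=-\frac12|x|^2$, $(D_c)$ has a viscosity solution for some $c$.
4. For $\varphi=0$, $(D_c)$ has a solution in $C^2(\overline\Omega)$ for some $c$.

### 1.4 What is new

- Theorem 1 answers the question in [JLL]. It also removes the restrictions on $A$ and the convexity of $D$ from their theorem. It gives the rate (1.2) for merely continuous $g$.
- Theorem 2 replaces "sufficiently large $c$" in [LX, LB] by the exact range. To my knowledge it is new even for the Monge–Ampère equation. It is not a local fact, since viscosity solutions of these equations can be singular [U].
- Theorem 3 replaces star-shapedness by a necessary and sufficient condition. Every star-shaped, strictly $(k-1)$-convex domain satisfies (G). For $k<n$ so do many disconnected sets, and for $k\le n-2$ so do domains with handles. A thin solid torus in $\mathbb R^3$ is strictly mean convex but fails (G) for $k=2$. See Section 7.

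The main new step is a boundary $C^2$ estimate that uses only a *continuous* strict viscosity subsolution (Sections 5 and 6). For every $c>c_*$ such a subsolution can be built from the nonsmooth function $u_{c_*}$.

Several tools are borrowed. The adapted radius $\rho$ appears in [LB] and in work cited there. Differentiating along Killing fields comes from [CNS], and using a subsolution as a barrier comes from [Gu]. The operator $H$ below is a normalization in the style of Krylov and Harvey–Lawson. Elliptic regularization of such equations goes back to [T1]. The penalization in Lemma 5.1 is familiar from state-constraint problems. The hull is the analogue of the plurisubharmonic hull.

## 2. Preliminaries

Put $f=g^{1/(k-l)}$. It is bounded above and below by positive constants. We write $M\cdot N=\operatorname{tr}(MN)$.

We use the following standard facts [CNS, T2].

- $\Gamma$ is an open convex cone, and $\overline\Gamma$ contains the nonnegative matrices.
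- On $\Gamma$ the function $F$ is smooth, concave, $1$-homogeneous and $O(n)$-invariant. Moreover $F'>0$, and $F$ tends to $0$ at $\partial\Gamma$.
- A matrix in $\Gamma$ has positive trace on every subspace of dimension at least $n-k+1$. Since $k\ge2$, this includes hyperplanes.
- If $M\in\Gamma$ and $T=\nu^\perp$ is a hyperplane, then $M|_T\in\Gamma'$. Conversely, if $M|_T\in\Gamma'$, then $M+s\,\nu\otimes\nu\in\Gamma$ for large $s$.

### 2.1 A globally defined operator

For a symmetric matrix $M$ and $t>0$, let $H(M,t)$ be the unique $s\in\mathbb R$ such that
$$M-sI\in\Gamma\quad\text{and}\quad F(M-sI)=t.$$
Thus $H(M,t)\ge0$ if and only if $M\in\Gamma$ and $F(M)\ge t$.

The function $H$ is smooth by the implicit function theorem, and it is $O(n)$-invariant. It is concave in $(M,t)$, because its hypograph $\{(M,t,s):M-sI\in\Gamma,\ F(M-sI)\ge t\}$ is convex.

We have $H_M=F'/\operatorname{tr}F'$ and $H_t=-1/\operatorname{tr}F'$, with $F'$ evaluated at $M-HI$. Concavity and homogeneity give $\operatorname{tr}F'\ge F(I)$. Hence
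$$H_M>0,\qquad \operatorname{tr}H_M=1,\qquad |H_t|\le 1/F(I),\qquad H(M+sI,t)=H(M,t)+s .$$
Since $F$ is superadditive, $H(M+N,t)\ge H(M,t)$ for $N\in\overline\Gamma$.

For $\tau\ge0$ write
$$\mathcal H_\tau[u]=H(D^2u,f)+\tau\Delta u,\qquad \mathcal H=\mathcal H_0 .$$
*Subsolution*, *supersolution* and *solution* refer to the equation $\mathcal H[u]=0$ in the viscosity sense of [CIL].

This agrees with the definition in [JLL], which uses only test functions with Hessian in $\Gamma$. Indeed, if $\mathcal H[\psi](x_0)>0$, then $D^2\psi(x_0)\in\Gamma$ automatically. If $\mathcal H[\psi](x_0)<0$, add $\frac s2|x-x_0|^2$ with $s>0$ slightly less than $-\mathcal H[\psi](x_0)$. This gives a larger test function whose Hessian at $x_0$ lies in $\Gamma$ and has $F<f$.

Subsolutions are $k$-convex, hence subharmonic. Harmonic functions are supersolutions.

**Lemma 2.1.**

(a) Let $G\subset\Omega$ be open. Let $u$ be upper and $v$ lower semicontinuous on $\overline G$, with $\mathcal H_\tau[u]\ge0\ge\mathcal H_\tau[v]$ in $G$ and $u\le v$ on $\partial G$. If $G$ is unbounded, assume also $\limsup_{|x|\to\infty}(u-v)\le0$. Then $u\le v$ in $G$.

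(b) If $v_0,v_1$ are continuous, $\mathcal H[v_i]\ge\theta_i$, and $0<s<1$, then
$$\mathcal H[(1-s)v_0+sv_1]\ge(1-s)\theta_0+s\theta_1.$$

(c) A $k$-convex function is subharmonic on every affine subspace of dimension at least $n-k+1$.

*Proof.* (a) By subtracting a small constant from $u$ we reduce to bounded $G$. The function $u_\epsilon=u+\epsilon|x|^2$ satisfies $\mathcal H_\tau[u_\epsilon]\ge2\epsilon$. Suppose that $u_\epsilon-v$ does not attain its maximum on $\partial G$. The theorem on sums [CIL, Theorem 3.2] gives points with $|x_j-y_j|\to0$ and matrices $X_j\le Y_j$ such that
$$2\epsilon\le H(X_j,f(x_j))-H(Y_j,f(y_j))+\tau\operatorname{tr}(X_j-Y_j)\le \frac{|f(x_j)-f(y_j)|}{F(I)}\to0 .$$
This is a contradiction. Now let $\epsilon\to0$.

(b) Let $(1-s)v_0+sv_1-\psi$ have a strict local maximum at $x_0$. Apply the same theorem to
$$(1-s)(v_0-\psi)(x)+s(v_1-\psi)(y)-j|x-y|^2.$$
We obtain $x_j,y_j\to x_0$ and matrices with $(1-s)X_j+sY_j\le0$ such that
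$$H(D^2\psi(x_j)+X_j,f(x_j))\ge\theta_0,\qquad H(D^2\psi(y_j)+Y_j,f(y_j))\ge\theta_1 .$$
Use the concavity and monotonicity of $H$, and let $j\to\infty$.

(c) The proof of (b) also shows that convex combinations of $k$-convex functions are $k$-convex. So are locally uniform limits. Hence the mollifications of a $k$-convex function have Hessian in $\overline\Gamma$, and they are subharmonic on such subspaces. Pass to the limit. ∎

### 2.2 Two regularity theorems

**Theorem R** (Evans, Krylov, Safonov; see [K], [Sf], [CC, Chapters 6, 8, 9]). Let $G$ be a bounded domain with $C^4$ boundary. Let $\mathcal F(M,x)$ be concave and uniformly elliptic in $M$, with $|\mathcal F(M,x)-\mathcal F(M,y)|\le C|x-y|$. For $C^4$ boundary values, the Dirichlet problem for $\mathcal F(D^2w,x)=0$ has a unique viscosity solution. This solution lies in $C^{2,\gamma}(\overline G)$ for some $\gamma>0$.

**Theorem S** (Savin [Sv]; this inhomogeneous form is contained in Fan [Fa, Theorem 1.7], see also [LZ]). Let $\mathcal F(M,x)$ be $C^1$ and nondecreasing in $M$, with $\mathcal F(0,x)=0$. On $\{|M|\le2\}\times B_1$, let $\mathcal F$ be uniformly elliptic and let $\mathcal F_M$ be Lipschitz. There are $\delta,C>0$, depending only on $n$ and these ellipticity and Lipschitz constants, with the following property. If $w$ is a viscosity solution of $\mathcal F(D^2w,x)=h$ in $B_1$ and
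$$\|w\|_{L^\infty(B_1)}\le\delta,\qquad \|h\|_{C^{1/2}(B_1)}\le\delta,\qquad \sup_{|M|\le1}[\mathcal F(M,\cdot)]_{C^{1/2}(B_1)}\le\delta,$$
then $\|w\|_{C^{2,1/2}(B_{1/2})}\le C$.

## 3. Barriers at infinity and the threshold

Let $e=\nabla\rho=a^{-1}x/\rho$. This vector is bounded, $e^Tae=1$, and $a^{-1}-e\otimes e\ge0$. If $\Psi'(r)=-r\,q(r)$, then
$$-D^2[\Psi(\rho)]=q(\rho)\,a^{-1}+\rho\,q'(\rho)\,e\otimes e. \tag{3.1}$$

Put $E=a^{-1}-\frac52e\otimes e$, so that $a\cdot E=n-\frac52>0$. By continuity there is $\epsilon_0>0$ such that, for all $x\neq0$,
$$|M-A|\le3\epsilon_0\quad\Longrightarrow\quad M\in\Gamma,\quad F'(M)\cdot E\ge0,\quad F'(M)\cdot(e\otimes e)\ge\tfrac12 . \tag{3.2}$$

After multiplying $\omega$ by a constant, (1.1) gives $|f-F(D^2P)|\le\frac12\omega(\rho)$ for large $|x|$. Define
$$p(r)=r^{-5/2}\Big(1+\int_1^rt^{3/2}\omega(t)\,dt\Big),\qquad \Phi(r)=\int_r^\infty t\,p(t)\,dt .$$
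Then $p\to0$, and Fubini's theorem gives $\Phi(1)=2+2\int_1^\infty t\,\omega\,dt<\infty$. So $\Phi$ is positive and decreases strictly to $0$. By (3.1),
$$-D^2[\Phi(\rho)]=pE+\omega\,e\otimes e,$$
and this tends to $0$ at infinity.

Fix $R>1$ such that $\overline D\subset\{\rho<R\}$ and such that, on $\{\rho\ge R\}$, $P$ is defined and
$$|f-F(D^2P)|\le\tfrac12\omega(\rho),\qquad |D^2P-A|\le\epsilon_0,\qquad |D^2[\Phi(\rho)]|\le\epsilon_0 .$$

Let $\epsilon_1=\epsilon_0/\sup|E|$. Choose a positive $q\in C^1(0,\infty)$ such that $q(s)=\epsilon_1/s$ for $s\le1$, $-\frac52q\le sq'\le0$ everywhere, and $sq'=-\frac52q$ for $s\ge2$. For $\lambda>0$ put
$$\Psi_\lambda(r)=\int_r^\infty t\,q(t/\lambda)\,dt.$$
This function is positive and tends to $0$ at infinity. Moreover
$$\Psi_\lambda(r)-\Psi_\lambda(r+1)=\epsilon_1\lambda\qquad\text{if }\lambda\ge r+1 . \tag{3.3}$$

**Lemma 3.1.** Let $c\in\mathbb R$, $\lambda>0$ and $\Lambda\ge1$. In $\{\rho>R\}$,
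$$W^-_{c,\lambda}=P+c-\Phi(\rho)-\Psi_\lambda(\rho)\quad\text{is a subsolution,}$$
$$W^+_{c,\Lambda}=P+c+\Lambda\Phi(\rho)\quad\text{is a supersolution.}$$

*Proof.* By (3.1), $-D^2[\Psi_\lambda(\rho)]$ is nonnegative where $\rho\le\lambda$, and is at least $q(\rho/\lambda)E$ where $\rho\ge\lambda$. So at each point there is $\tilde q\in[0,\epsilon_1]$ with
$$D^2W^-\ge D^2P+(p+\tilde q)E+\omega\,e\otimes e .$$
The right side is within $3\epsilon_0$ of $A$. By (3.2) and the mean value theorem, $D^2W^-\in\Gamma$ and
$$F(D^2W^-)\ge F(D^2P)+\tfrac12\omega\ge f.$$

If $D^2W^+\notin\Gamma$, then $\mathcal H[W^+]<0$. Otherwise, concavity and (3.2) give
$$F(D^2W^+)\le F(D^2P)-\tfrac12\Lambda\omega\le f.\qquad∎$$

**Lemma 3.2.** Let $v\in C(\overline\Omega)$ be a subsolution with $v=\varphi$ on $\partial D$.

(a) If $v-P\to c$, then $(D_c)$ has a solution $u_c$, and $u_c\ge v$.

(b) With no assumption at infinity, for every bounded set $B$ there is $c$ such that $(D_c)$ has a solution $u_c$ and $u_c\ge v$ on $\overline\Omega\cap B$.

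*Proof.* (a) We have $\Phi(R)>\Phi(R+1)>0$. So for large $\Lambda$ there is a constant $\mu\ge\max\varphi$ with
$$\max_{\rho=R+1}W^+_{c,\Lambda}<\mu<\min_{\rho=R}W^+_{c,\Lambda}.$$
Let $h$ be harmonic in $\Omega\cap\{\rho<R\}$, with $h=\varphi$ on $\partial D$ and $h=\mu+1$ on $\{\rho=R\}$. Define
$$\bar v=\begin{cases}\min\{h,\mu\},&\rho\le R,\\ \min\{\mu,W^+_{c,\Lambda}\},&R\le\rho\le R+1,\\ W^+_{c,\Lambda},&\rho\ge R+1 .\end{cases}$$
This is a continuous supersolution with $\bar v=\varphi$ on $\partial D$ and $\bar v-P\to c$. By comparison, $v\le\bar v$.

We apply Perron's method [CIL, §4]. Let $u$ be the supremum of all subsolutions between $v$ and $\bar v$. Its upper semicontinuous envelope is a subsolution, and its lower semicontinuous envelope is a supersolution. Both lie between $v$ and $\bar v$, so they coincide by Lemma 2.1(a). Thus $u$ solves $(D_c)$.

(b) Take $r>R$ with $B\subset\{\rho\le r\}$. By (3.3) we can choose first $\lambda$ and then $c$ so that $W^-_{c,\lambda}<v$ on $\{\rho=r\}$ and $W^-_{c,\lambda}>v$ on $\{\rho=r+1\}$. Apply (a) to the subsolution that equals $v$ for $\rho\le r$, $\max\{v,W^-_{c,\lambda}\}$ for $r\le\rho\le r+1$, and $W^-_{c,\lambda}$ for $\rho\ge r+1$. ∎

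**Proof of Theorem 1(a).** Uniqueness follows from Lemma 2.1(a). Let $J$ be the set of $c$ for which $(D_c)$ is solvable. If $J$ is empty, put $c_*=+\infty$. Otherwise let $c_0\in J$.

*Every $c>c_0$ lies in $J$.* By (3.3), $W^-_{c,\lambda}<u_{c_0}$ on $\{\rho=R\}$ for large $\lambda$. Replace $u_{c_0}$ by $\max\{u_{c_0},W^-_{c,\lambda}\}$ in $\{\rho\ge R\}$ and apply Lemma 3.2(a).

*$J$ is bounded below.* Let $C_0=\max_{\rho=R}(u_{c_0}-P)$. Suppose that $c\in J$ and $c\le\min\{c_0,\,C_0-\Phi(R)\}$. Put $\Lambda=(C_0-c)/\Phi(R)\ge1$. On $\{\rho=R\}$ we have $u_c\le u_{c_0}\le W^+_{c,\Lambda}$. Hence $u_c\le W^+_{c,\Lambda}$ in $\{\rho\ge R\}$, and
$$\max_{\rho=R+1}u_c\le C+\Big(1-\frac{\Phi(R+1)}{\Phi(R)}\Big)c,$$
with $C$ independent of $c$.

Let $\xi\in\partial D$ maximize $x_n$ on $\overline D$. For $\epsilon>0$ the hyperplane $\{x_n=\xi_n+\epsilon\}$ lies in $\Omega$, and $u_c$ is subharmonic on it by Lemma 2.1(c). So $u_c(\xi+\epsilon e_n)\le\max_{\rho=R+1}u_c$ for small $\epsilon$. Letting $\epsilon\to0$ gives $\varphi(\xi)\le\max_{\rho=R+1}u_c$. This bounds $c$ from below.

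*$c_*=\inf J$ lies in $J$.* For $c'>c>c_*$, comparison gives
$$0\le u_{c'}-u_c\le c'-c . \tag{3.4}$$
So $u_c$ converges uniformly on $\overline\Omega$ as $c\downarrow c_*$, and the limit solves $(D_{c_*})$. ∎

**Proof of Theorem 1(c).** Let $\gamma=\min\{\beta,n+1\}$ and
$$\phi(r)=\begin{cases}r^{2-\gamma},&\gamma<n,\\ r^{2-n}\log r,&\gamma=n,\\ r^{2-n}-r^{2-\gamma},&\gamma>n .\end{cases}$$
For large $r$, $\phi$ is positive and decreases to $0$. We have $a\cdot D^2[\phi(\rho)]=\phi''+\frac{n-1}\rho\phi'$. So there is $\kappa>0$ such that, for large $\rho$,
$$a\cdot D^2[\phi(\rho)]=-\kappa\rho^{-\gamma},\qquad |D^2[\phi(\rho)]|\le C\phi(\rho)\rho^{-2},\qquad \phi(\rho)\rho^{-4}=o(\rho^{-\gamma}).$$

Let $K=1/\phi(r)$. On $\{\rho\ge r\}$ we have $K\phi(\rho)\le1$, and Taylor's formula gives
$$F\big(A\pm KD^2[\phi(\rho)]\big)=1\mp K\kappa\rho^{-\gamma}+O\big(K\phi(\rho)\rho^{-4}\big)=1\mp K\rho^{-\gamma}\big(\kappa+o(1)\big),$$
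uniformly as $r\to\infty$.

Now $K\to\infty$ as $r\to\infty$, and $|f-1|\le C\rho^{-\gamma}$. So for large $r$, $Q+c+K\phi(\rho)$ is a supersolution and $Q+c-K\phi(\rho)$ is a subsolution in $\{\rho>r\}$. For large $r$ we also have $|u_c-Q-c|\le1=K\phi(r)$ on $\{\rho=r\}$. Comparison gives $|u_c-Q-c|\le K\phi(\rho)$ in $\{\rho\ge r\}$. ∎

## 4. Finiteness of the threshold

A **barrier for $D$** is a function $\zeta\in C(\overline\Omega)$ such that $\zeta=0$ on $\partial D$ and $\zeta-\frac12|x|^2$ is $k$-convex in $\Omega$. No sign or growth condition is imposed.

**Lemma 4.1.** If $D$ satisfies (G), then $D$ has a barrier.

*Proof.* Let $\zeta_0=d+Nd^2$. On $\partial D$ we have $D^2\zeta_0=D^2d+2N\,\nu\otimes\nu$, which lies in $\Gamma$ for large $N$. Fix such an $N$. Then $D^2\zeta_0\in\Gamma$ on a closed collar $\{x\in\overline\Omega:d\le\delta\}$.

Each point $y$ of the compact set $\Sigma=\{d=\delta\}$ lies outside the hull of $\overline D$. So there is a $k$-convex function on $\mathbb R^n$ that is negative on $\overline D$ and positive at $y$. The maximum of finitely many of these is negative on $\overline D$ and positive on $\Sigma$. Add a small positive multiple of $|x|^2$ and multiply by a large constant. We obtain $w$ such that $w<0$ on $\overline D$, $w>\zeta_0$ on $\Sigma$, and $w-\epsilon|x|^2$ is $k$-convex for some $\epsilon>0$.

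Let $\zeta_1=\max\{\zeta_0,w\}$ for $d\le\delta$, and $\zeta_1=w$ for $d\ge\delta$. Then $\zeta_1=0$ on $\partial D$, and $\zeta_1-\epsilon'|x|^2$ is $k$-convex in $\Omega$ for small $\epsilon'>0$. A positive multiple of $\zeta_1$ is a barrier. ∎

**Lemma 4.2.** Suppose that $D$ has a barrier $\zeta$ and that $\varphi\in C^2(\partial D)$. Then $c_*<\infty$. Moreover, for every $c>c_*$ and every bounded set $B$ there are $\theta>0$ and $v\in C(\overline\Omega)$ with
$$\mathcal H[v]\ge\theta\ \text{ in }\Omega,\qquad v=\varphi\ \text{ on }\partial D,\qquad v\le u_c\ \text{ on }\overline\Omega\cap B . \tag{4.1}$$

*Proof.* Extend $\varphi$ to a function in $C^2_c(\mathbb R^n)$ and put $v_1=\varphi+t\zeta$ with $t>0$. If $\psi$ touches $v_1$ from above, then $D^2\psi-D^2\varphi-tI\in\overline\Gamma$ at the contact point. Hence $\mathcal H[\psi]\ge\mathcal H[\varphi]+t$ there. So $\mathcal H[v_1]\ge1$ for large $t$.

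By Lemma 3.2(b), $c_*<\infty$, and $v_1\le u_{c_1}$ on $\overline\Omega\cap B$ for some $c_1$.

Choose $\theta\in(0,1)$ with $(1-\theta)c_*+\theta c_1\le c$, and put $v=(1-\theta)u_{c_*}+\theta v_1$. Lemma 2.1(b) gives $\mathcal H[v]\ge\theta$. It also shows that $(1-\theta)u_{c_*}+\theta u_{c_1}$ is a subsolution. By comparison, on $\overline\Omega\cap B$,
$$v\le(1-\theta)u_{c_*}+\theta u_{c_1}\le u_c.\qquad∎$$

Lemmas 4.1 and 4.2 prove Theorem 1(b).

## 5. Subsolutions at the boundary

We show that a continuous subsolution satisfies a viscosity inequality on $\partial D$ itself.

For a quadratic form $M'$ on a hyperplane $T=\nu^\perp$, with $|\nu|=1$, define
$$H'(M',t)=\sup\{H(M,t):M|_T=M'\}.$$
Since $M-H(M,t)I\in\Gamma$ has positive trace on $T$,
$$H'(M',t)\le\frac{\operatorname{tr}M'}{n-1}. \tag{5.1}$$
So $H'$ is finite. It is concave, hence continuous, and it depends only on $t$ and the eigenvalues of $M'$. Every $N'\in\Gamma'$ is the restriction of an element of $\Gamma$. Therefore $H'(M'+N',t)\ge H'(M',t)$ for $N'\in\Gamma'$.

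We also have
$$H(M+s\,\nu\otimes\nu,t)\uparrow H'(M|_T,t)\quad\text{as }s\to\infty,\quad\text{locally uniformly in }(M,t). \tag{5.2}$$
Indeed, if $\tilde M|_T=M|_T$ and $\epsilon>0$, then $M+s\,\nu\otimes\nu\ge\tilde M-\epsilon I$ for large $s$. This gives pointwise convergence, and Dini's theorem gives local uniformity.

Recall that if $\psi$ is $C^2$ up to $\partial D$, then
$$D^2\psi|_T=\nabla^2_{\partial D}\psi+\psi_\nu\,\mathrm{II}\qquad\text{on }\partial D. \tag{5.3}$$

**Lemma 5.1.** Let $v\in C(\overline\Omega)$ and $\xi\in\partial D$. Let $\psi$ be $C^2$ on a neighbourhood of $\xi$ in $\overline\Omega$, and suppose that $v-\psi$ has a local maximum at $\xi$ relative to $\overline\Omega$.

(a) There are points $x_j\in\Omega$ with $x_j\to\xi$, numbers $t_j>0$, and functions $\psi_j$ touching $v$ from above at $x_j$, such that
$$D^2\psi_j(x_j)|_{T_j}=\big(D^2\psi(\xi)-t_jD^2d(x_j)+o(1)\big)\big|_{T_j},\qquad T_j=\nabla d(x_j)^\perp .$$

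(b) If $\mathrm{II}(\xi)\in\Gamma'$ and $\mathcal H[v]\ge\theta\ge0$ in $\Omega$, then
$$H'\big(D^2\psi(\xi)|_T,f(\xi)\big)\ge\theta\qquad\text{and}\qquad \psi_\nu(\xi)\ge-\frac{\Delta_{\partial D}\psi(\xi)}{\operatorname{tr}\mathrm{II}(\xi)} .$$

*Proof.* (a) We may assume $v(\xi)=\psi(\xi)$. Put $z=v-\psi-|x-\xi|^4$. For a small $r<1$ we have $z\le-|x-\xi|^4$ on $\overline\Omega\cap\overline B_r(\xi)$.

The function $z+j^{-1}\log d$ attains its maximum over $\Omega\cap\overline B_r(\xi)$ at some point $x_j$. Since $\log d<0$ on this set, every $y\in\Omega\cap B_r(\xi)$ satisfies
$$-|x_j-\xi|^4\ge z(x_j)+j^{-1}\log d(x_j)\ge z(y)+j^{-1}\log d(y).$$
Let $j\to\infty$ and then $y\to\xi$. Since $z$ is continuous and $z(\xi)=0$, we get $x_j\to\xi$. Now take
$$\psi_j=\psi+|x-\xi|^4-j^{-1}\log d,\qquad t_j=\frac1{j\,d(x_j)}.$$

(b) For large $j$ we have $D^2d(x_j)|_{T_j}\in\Gamma'$. Hence
$$\theta\le H\big(D^2\psi_j(x_j),f(x_j)\big)\le H'\big(D^2\psi_j(x_j)|_{T_j},f(x_j)\big)\le H'\big((D^2\psi(\xi)+o(1))|_{T_j},f(x_j)\big).$$
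Letting $j\to\infty$ gives the first inequality. The second follows from it by (5.1) and (5.3). ∎

We will use the following observation twice:
$$\text{every component of }\partial D\text{ contains a point where }\mathrm{II}>0. \tag{5.4}$$
To see this, note that a component $\Sigma$ separates $\mathbb R^n$ into a bounded and an unbounded region. The set $\Omega$ is connected and unbounded, so it lies in the unbounded region. Thus $\nu$ is the outer normal of $\Sigma$, and $\mathrm{II}>0$ at a point of $\Sigma$ farthest from the origin.

**Lemma 5.2.** If $\partial D\in C^{2,\alpha}$ and $D$ has a barrier $\zeta$, then $\partial D$ is strictly $(k-1)$-convex.

*Proof.* Let $h$ be harmonic in $\Omega\cap\{\rho<R\}$, equal to $0$ on $\partial D$ and to a large positive constant on $\{\rho=R\}$. Then $h$ is $C^2$ up to the boundary, and $\zeta\le h$ because $\zeta$ is subharmonic. On $\partial D$ we have $D^2h|_T=h_\nu\,\mathrm{II}$ and $h_\nu\le C_0$ for some $C_0>0$.

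Suppose $\operatorname{tr}\mathrm{II}(\xi)>0$. By Lemma 5.1(a),
$$\big(D^2h(\xi)-I-t_jD^2d(x_j)+o(1)\big)\big|_{T_j}\in\overline{\Gamma'} .$$
Taking traces shows that $t_j$ is bounded. Passing to a subsequence, we obtain $s\,\mathrm{II}(\xi)-I\in\overline{\Gamma'}$ for some $s\le C_0$. Taking traces again gives $s\operatorname{tr}\mathrm{II}(\xi)\ge n-1$. So $s>0$, and
$$\mathrm{II}(\xi)\in\Gamma',\qquad \operatorname{tr}\mathrm{II}(\xi)\ge(n-1)/C_0 .$$

The set $\{\operatorname{tr}\mathrm{II}>0\}$ is therefore open and closed in $\partial D$. By (5.4) it is all of $\partial D$. ∎

## 6. Regularity

By Lemma 4.1, Theorem 2 follows from the next statement.

**Proposition 6.1.** If the data are regular and $D$ has a barrier, then the conclusions of Theorem 2 hold.

Assume these hypotheses for the rest of the section. By Lemma 5.2, $\partial D$ is strictly $(k-1)$-convex. By Lemma 4.2, $c_*<\infty$. Extend $\varphi$ to a function in $C^{m,\alpha}_c(\mathbb R^n)$.

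### 6.1 Regularity near infinity

**Lemma 6.2.** There are $\epsilon_2,R_1,C>0$ with the following property. Let $0\le\tau\le\epsilon_2$, $|x_0|\ge R_1$ and $c\in\mathbb R$. Let $w$ be a viscosity solution of $\mathcal H_\tau[w]=0$ in $B_1(x_0)$ with $|w-P-c|\le\epsilon_2$. Then
$$\|w-Q_0\|_{C^{2,1/2}(B_{1/2}(x_0))}\le C,$$
where $Q_0(x)=P(x_0)+c+DP(x_0)\cdot(x-x_0)+\frac12(x-x_0)^TA(x-x_0)$.

*Proof.* The function $w-Q_0$ solves $\mathcal F(D^2(w-Q_0),x)=h$ with
$$\mathcal F(M,x)=H(A+M,f(x))-H(A,f(x))+\tau\operatorname{tr}M,\qquad h=-H(A,f)-\tau\operatorname{tr}A .$$
The structural constants in Theorem S are uniform in $x_0$ and in $\tau\in[0,1]$.

Since $f\to1$ and $Df$ is bounded, $\|f-1\|_{C^{1/2}(B_1(x_0))}\to0$ as $|x_0|\to\infty$. Since $D^2P\to A$, also $\|P+c-Q_0\|_{L^\infty(B_1(x_0))}\to0$. Finally $H(A,1)=0$. So Theorem S applies when $\epsilon_2$ is small and $R_1$ is large. ∎

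Fix $c\ge c_*$ and write $u=u_c$. Choose $r\ge R_1$ such that $\overline D\subset B_{r-1}$ and $|u-P-c|\le\epsilon_2/2$ for $|x|\ge r-1$.

By Lemma 6.2 with $\tau=0$ and Schauder theory, $u$ is locally $C^{m,\alpha}$ in $\{|x|>r-\frac12\}$. We have $\|u-Q_0\|_{L^\infty(B_1(x_0))}\to0$ as $|x_0|\to\infty$. Interpolating with the $C^{2,1/2}$ bound gives $D^2u\to A$.

It remains to study $u$ on $G=\Omega\cap B_r$.

### 6.2 Proof of (a)

Let $c>c_*$. Take $v$ and $\theta$ from (4.1) with $B=\overline B_r$.

**Step 1: approximation.** Let $G'=\Omega\cap B_{r+1}$. For $0<\tau\le1/n$, the operator $\mathcal H_\tau$ satisfies the hypotheses of Theorem R. By that theorem and Schauder theory, there is $w=w_\tau\in C^{m,\alpha}(\overline{G'})$ with
$$\mathcal H_\tau[w]=0\ \text{ in }G',\qquad w=u\ \text{ on }\partial G' .$$
The equation can be written $H(D^2w+\tau\Delta w\,I,f)=0$. So $D^2w+\tau\Delta w\,I\in\Gamma$. Taking the trace, we find
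$$\Delta w>0\qquad\text{and}\qquad H(D^2w,f)=-\tau\Delta w<0\qquad\text{on }\overline{G'} . \tag{6.1}$$

Let $h$ be the harmonic function in $G'$ with the boundary values of $u$. Since $u$ is subharmonic, $\mathcal H_\tau[u]\ge0$. Hence $u\le w_\tau\le h$.

The upper half-relaxed limit of $w_\tau$ as $\tau\to0$ is a subsolution of $\mathcal H=0$ [CIL, §6], and it equals $u$ on $\partial G'$. By comparison it is at most $u$. Therefore $w_\tau\to u$ uniformly on $\overline{G'}$.

From now on $\tau$ is small, and all constants are independent of $\tau$. Lemma 6.2 gives
$$|Dw|+|D^2w|\le C\qquad\text{on }\partial B_r . \tag{6.2}$$

**Step 2: the linearized operator.** Put
$$Lz=\big(H_M(D^2w,f)+\tau I\big)\cdot D^2z .$$
The coefficient matrix is positive definite with trace in $[1,2]$. In particular $L|x|^2\ge2$.

Let $X$ be a Killing field, that is, an infinitesimal rigid motion. Differentiate the equation once along $X$, using the $O(n)$-invariance of $H$. Also differentiate it twice in a unit direction $\eta$, using the joint concavity of $H$. This gives
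$$L(Xw)=-H_t\,Xf,\qquad Lw_{\eta\eta}\ge-H_t\,f_{\eta\eta}. \tag{6.3}$$
Both right sides are bounded, because $|H_t|\le1/F(I)$. Apply the maximum principle to $\pm w_\eta+C|x|^2$ and to $w_{\eta\eta}+C|x|^2$. Together with (6.2) and $\Delta w>0$, this yields
$$\sup_G|Dw|\le C+\sup_{\partial D}|Dw|,\qquad \sup_G|D^2w|\le C+C\sup_{\partial D}|D^2w| . \tag{6.4}$$

We also need the following barrier property of $v$.

> $(*)$ If $z\in C^2(\overline G)$, $z\le0$ on $\partial G$, and $Lz\ge-C_1$ in $G$ with $C_1\ge 0$, then $z\le K(w-v)$ in $G$, where $K=(C_1+1)/\theta$.

To prove it, put $\psi=w-z/K$. Since $v\le u\le w$ on $\overline G$, we have $v\le\psi$ on $\partial G$. If $(*)$ fails, then $\psi$ touches $v$ from above at a point of $G$. At that point $\mathcal H[\psi]\ge\theta$, so in particular $\Delta\psi>0$. By concavity,
$$\theta\le\mathcal H_\tau[\psi]\le\mathcal H_\tau[w]+L(\psi-w)=-\frac{Lz}K<\theta .$$
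This is a contradiction.

**Step 3: the gradient and the tangential second derivatives.** From $w\le h$ we get $w_\nu\le h_\nu\le C$ on $\partial D$.

The function $v-w$ attains its maximum over $\overline G$ at every point of $\partial D$. So Lemma 5.1(b) gives $w_\nu\ge-\Delta_{\partial D}\varphi/\operatorname{tr}\mathrm{II}\ge-C$, and
$$H'(D^2w|_T,f)\ge\theta\qquad\text{on }\partial D . \tag{6.5}$$
By (6.4), $|Dw|\le C$ in $G$. By (5.3), $D^2w|_T$ is bounded on $\partial D$.

**Step 4: the mixed derivatives.** Fix $\xi\in\partial D$. Choose coordinates in which $\xi=0$, $\nu(\xi)=e_n$ and $\mathrm{II}(\xi)=\operatorname{diag}(\kappa_1,\dots,\kappa_{n-1})$. For $i<n$ put
$$X=\partial_i+\kappa_i(x_n\partial_i-x_i\partial_n),\qquad Z=X(w-\varphi).$$
We have $\nabla d=e_n+\sum_{j<n}\kappa_jx_je_j+O(|x|^2)$, so $Xd=O(|x|^2)$. On $\partial D$ we have $Z=(w-\varphi)_\nu\,Xd$. Together with the gradient bound, this gives
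$$|Z|\le C_2|x|^2\qquad\text{on }\partial G.$$
By (6.3), $|LZ|\le C$ in $G$.

Apply $(*)$ to $z_\pm=\pm Z-C_2|x|^2$. We obtain, with $K\le C$,
$$v\le\psi_\pm:=w-z_\pm/K\quad\text{in }\overline G,\qquad v(0)=\psi_\pm(0).$$
We cannot differentiate $v$, but we can apply Lemma 5.1(b) to $\psi_\pm$.

On $\partial D$ we have $|\psi_\pm-\varphi|\le2C_2|x|^2/K$. Hence $|\Delta_{\partial D}\psi_\pm(0)|\le C$. Lemma 5.1(b) now gives $\partial_n\psi_\pm(0)\ge-C$. Since $w_n(0)\le C$, it follows that $\pm Z_n(0)\le C$.

Finally, $Z_n(0)=(w-\varphi)_{in}(0)$, because $(w-\varphi)_i(0)=0$. Therefore $|w_{in}(\xi)|\le C$, uniformly in $\xi$.

**Step 5: the double normal derivative.** In the same coordinates write
$$D^2w(\xi)=M_0+w_{nn}(\xi)\,e_n\otimes e_n.$$
By Steps 3 and 4, $(M_0,f(\xi))$ stays in a fixed compact set. By (5.2) and (6.5) there is $s_0$, independent of $\xi$ and $\tau$, such that
$$H(M_0+s\,e_n\otimes e_n,f(\xi))\ge\theta/2\qquad\text{for all }s\ge s_0 .$$
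In view of (6.1), this forces $w_{nn}(\xi)<s_0$. The inequality $\Delta w>0$ gives a lower bound for $w_{nn}(\xi)$. By (6.4),
$$|D^2w_\tau|\le C_3\qquad\text{on }\overline G .$$

**Step 6: conclusion.** Let $\mathcal K=\{|M|\le C_3\}\times[\inf f,\sup f]$. Let $\tilde H$ be the infimum of the tangent affine functions of $H$ at points of $\mathcal K$. Then $\tilde H$ is concave, uniformly elliptic in $M$, Lipschitz in $t$, and equal to $H$ on $\mathcal K$.

We have $\tilde H(D^2w_\tau,f)+\tau\Delta w_\tau=0$ in $G$. So $u$ is a viscosity solution of $\tilde H(D^2u,f)=0$ in $G$, with $C^{m,\alpha}$ boundary values. Theorem R gives $u\in C^{2,\gamma}(\overline G)$.

Thus $H(D^2u,f)=0$ holds pointwise on $\overline G$. In particular $D^2u\in\Gamma$ there. Since $H$ is smooth, Schauder theory gives $u\in C^{m,\alpha}(\overline G)$. This proves (a). ∎

### 6.3 Proof of (b)

Let $u=u_{c_*}$, and choose $r$ and $G$ for $u$ as in §6.1.

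*Lipschitz bound.* Let $c_*<c\le c_*+\min\{1,\epsilon_2/2\}$. By (3.4), $|u_c-P-c|\le\epsilon_2$ for $|x|\ge r-1$. So Lemma 6.2 bounds $Du_c$ on $\partial B_r$ uniformly in $c$. On $\partial D$, Lemma 5.1(b) and (3.4) give
$$-\Delta_{\partial D}\varphi/\operatorname{tr}\mathrm{II}\le\partial_\nu u_c\le\partial_\nu u_{c_*+1}.$$
The proof of the first inequality in (6.4) applies to $u_c$ with $\tau=0$, and it does not involve $\theta$. Hence $|Du_c|\le C$ in $G$, uniformly in $c$. Letting $c\downarrow c_*$ shows that $u$ is Lipschitz on $\overline G$. By §6.1 it is locally Lipschitz on $\overline\Omega$.

*Unboundedness of the Hessian.* Suppose that $u\in W^{2,\infty}(U)$ with $U=\{0<d<\delta\}$, say $|D^2u|\le C_4$ almost everywhere. We may shrink $\delta$ so that $d\in C^2(\overline U)$. The equation $\mathcal H[u]=0$ holds almost everywhere in $U$.

There is $\lambda_0>0$ with $H_M(M,f)\ge\lambda_0I$ whenever $|M|\le C_4+1$. Let $z=e^{-Nd}-1$. For such $M$ and for large $N$,
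$$H_M\cdot D^2z\ge Ne^{-Nd}\big(N\lambda_0-|D^2d|\big)>0\qquad\text{in }U.$$
Choose $\epsilon>0$ with $\epsilon|D^2z|\le1$ in $U$. By the mean value theorem, $\mathcal H[u+\epsilon z]\ge0$ almost everywhere in $U$. The function $u+\epsilon z$ is locally $C^{1,1}$, so it is a viscosity subsolution in $U$ by Jensen's lemma [CIL, Lemma A.3].

Put $\epsilon'=\epsilon(1-e^{-N\delta/2})>0$. Define $\tilde u=\max\{u+\epsilon z,\,u-\epsilon'\}$ for $d<\delta$, and $\tilde u=u-\epsilon'$ for $d\ge\delta$. The two formulas agree for $\delta/2\le d<\delta$. So $\tilde u$ is a subsolution with $\tilde u=\varphi$ on $\partial D$ and $\tilde u-P\to c_*-\epsilon'$.

By Lemma 3.2(a), $(D_{c_*-\epsilon'})$ is solvable. This contradicts the definition of $c_*$. Proposition 6.1 and Theorem 2 are proved. ∎

The argument does not decide whether $u_{c_*}$ is smooth at every interior point of $\Omega$.

## 7. The class of domains

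**Proof of Theorem 3.** The implication $1\Rightarrow2$ is Theorem 1(b), and $2\Rightarrow3$ is trivial.

$3\Rightarrow4$. If $u$ is a solution with $\varphi=-\frac12|x|^2$, then $u+\frac12|x|^2$ is a barrier for $D$. Apply Lemma 4.2 and Proposition 6.1 with $\varphi=0$.

$4\Rightarrow1$. Let $u\in C^2(\overline\Omega)$ be a solution with $u=0$ on $\partial D$. By continuity, $H(D^2u,f)=0$ on $\overline\Omega$. So $D^2u\in\Gamma$ on $\overline\Omega$, and (5.3) gives $u_\nu\,\mathrm{II}\in\Gamma'$ on $\partial D$.

In particular $u_\nu$ never vanishes. By (5.4) it is positive at some point of each component of $\partial D$. Hence $u_\nu>0$ and $\mathrm{II}\in\Gamma'$ everywhere.

Choose $\delta>0$ such that $u>0$ on $\{0<d\le\delta\}$, and choose $0<\epsilon<\min_{d=\delta}u$. Define
$$w=0\ \text{ on }\overline D,\qquad w=u\ \text{ on }\{0<d\le\delta\},\qquad w=\max\{u,\epsilon\}\ \text{ on }\{d\ge\delta\}.$$
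Then $w$ is continuous on $\mathbb R^n$, and it is positive and $k$-convex in $\Omega$. A function touching $w$ from above at a point of $\overline D$ has a local minimum there, so its Hessian is nonnegative. Thus $w$ is $k$-convex on $\mathbb R^n$, and $\overline D=\{w\le0\}$. So $\overline D$ equals its hull. ∎

**Example 7.1 (star-shaped domains).** Let $D$ be strictly $(k-1)$-convex and strictly star-shaped about $0$, with Minkowski gauge $\mu$. On $\partial D$,
$$D^2(\mu^N)=N\big(D^2\mu+(N-1)\nabla\mu\otimes\nabla\mu\big),\qquad D^2\mu|_T=|\nabla\mu|\,\mathrm{II}\in\Gamma' .$$
So $D^2(\mu^N)\in\Gamma$ on $\partial D$ for large $N$. By homogeneity, $\mu^N$ is $k$-convex on $\mathbb R^n$. Since $\overline D=\{\mu^N\le1\}$, condition (G) holds.

If $D$ is only star-shaped, apply this to its small outer parallel sets. These are strictly star-shaped and strictly $(k-1)$-convex, and their closures intersect in $\overline D$. So (G) holds again. This covers the domains in [JLL], [LX] and [LB].

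**Example 7.2 (nontrivial topology).** Let $k<n$ and write $x=(y,z)\in\mathbb R^{n-k}\times\mathbb R^k$. Let $U=\{h<0\}$ be any nonempty smooth bounded open subset of $\mathbb R^{n-k}$. Here $h$ is smooth, $\nabla h\ne0$ on $\{h=0\}$, and $h=1$ outside a compact set.

The Hessian of $h(y)+N|z|^2$ has $k$ eigenvalues equal to $2N$, and the others are bounded. So it lies in $\Gamma$ for large $N$. Hence
$$D=\{h(y)+N|z|^2<0\}$$
satisfies (G). Its exterior is connected, and $D$ is homotopy equivalent to $U$.

**Example 7.3 (curvature alone is not enough).** Let $D$ be the $\epsilon$-neighbourhood of the unit sphere $S^{n-k}\subset\mathbb R^{n-k+1}\times\{0\}$. Then $k-1$ principal curvatures equal $1/\epsilon$, and the others are bounded. So $\partial D$ is strictly $(k-1)$-convex for small $\epsilon$.

By Lemma 2.1(c), the origin lies in the hull of $\overline D$, so (G) fails. Let $g$ be regular. By Theorem 3, for every $c$ there is no $C^2(\overline\Omega)$ solution with $\varphi=0$, and no viscosity solution with $\varphi=-\frac12|x|^2$. For $n=3$ and $k=2$, $D$ is a thin solid torus.

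## 8. Existence of profiles

The condition $(\mathrm H_A)$ of [LB] asks for $C^2$ functions $g_0\to1$ and $\varepsilon\to0$ on some interval $[r_0,\infty)$ such that
$$|g-g_0(\rho)|\le\varepsilon(\rho),\qquad \int_{r_0}^\infty r\,(\varepsilon+\hat\mu^2)\,dr<\infty .$$
Here $\mu=|g_0-1|+\varepsilon$ and $\hat\mu(r)=\mu(r)+r^{-n}\int_{r_0}^rs^{n-1}\mu\,ds$.

**Proposition 8.1.** Let $A\in\Gamma$ with $S(A)=1$.

(a) If $g$ satisfies $(\mathrm H_A)$, then there is a profile of the form $Q+\phi(\rho)$.

(b) If $g\in C^1$ and $|g-1|+|x||Dg|=O(|x|^{-\beta})$ for some $\beta>0$, then for each $0<\gamma<\min\{\beta,1\}$ there is a profile $P=Q+O(|x|^{2-\gamma})$.

*Proof.* (a) Following [LB], take
$$\phi'(r)=\frac{r^{1-n}}{k-l}\int_{r_0}^rs^{n-1}(g_0(s)-1)\,ds .$$
Then $S'(A)\cdot D^2[\phi(\rho)]=g_0(\rho)-1$ and $|D^2[\phi(\rho)]|\le C\hat\mu(\rho)\to0$. Taylor's formula gives (1.1) with $\omega=C(\varepsilon+\hat\mu^2)$.

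(b) Let $Y$ be the Banach space of functions on $\mathbb R^n$ with finite norm
$$\|h\|_Y=\|h\|_{C^{1/2}(B_2)}+\sup_{r\ge1}r^\gamma\|h(r\,\cdot)\|_{C^{1/2}(B_4\setminus B_1)} .$$
Let $\mathcal E$ be the fundamental solution of the operator $a\cdot D^2$. For $h\in Y$ put
$$\mathcal Gh(x)=\int\big[\mathcal E(x-y)-\mathcal E(-y)-x\cdot\nabla\mathcal E(-y)\big]h(y)\,dy .$$
The bracket is $O(|x|^2|y|^{-n})$ for $|y|\ge2|x|$. For $|y|\le2|x|$ we estimate its three terms separately. Since $0<\gamma<1$, this gives
$$|\mathcal Gh(x)|\le C\|h\|_Y|x|^{2-\gamma}.$$
We have $a\cdot D^2\mathcal Gh=h$. Scaled Schauder estimates then give $\|D^2\mathcal Gh\|_Y\le C\|h\|_Y$.

The map $h\mapsto F(A+D^2\mathcal Gh)-1$ is therefore $C^1$ from a neighbourhood of $0$ in $Y$ into $Y$. It fixes $0$, and its derivative at $0$ is the identity.

Let $\chi$ be smooth, with $\chi=0$ on $B_1$ and $\chi=1$ outside $B_2$. For large $r$,
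$$\|\chi(\cdot/r)(f-1)\|_Y\le Cr^{\gamma-\beta},$$
which tends to $0$ as $r\to\infty$. By the inverse function theorem, for large $r$ there is $h\in Y$ with $F(A+D^2\mathcal Gh)=f$ outside $B_{2r}$. Then $P=Q+\mathcal Gh$ is a profile, with $\omega=0$. ∎

So Theorems 1–3 apply to the right-hand sides of [JLL] and [LB]. They also apply to non-radial perturbations with arbitrarily slow power decay, which those papers do not cover.

## References

[BLL] J. Bao, H. Li, Y.Y. Li, On the exterior Dirichlet problem for Hessian equations, *Trans. Amer. Math. Soc.* 366 (2014), 6183–6200.

[BLZ] J. Bao, H. Li, L. Zhang, Monge–Ampère equation on exterior domains, *Calc. Var. PDE* 52 (2015), 39–63.

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloquium Publications 43, 1995.

[CIL] M. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992), 1–67.

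[CL] L. Caffarelli, Y.Y. Li, An extension to a theorem of Jörgens, Calabi, and Pogorelov, *Comm. Pure Appl. Math.* 56 (2003), 549–583.

[CNS] L. Caffarelli, L. Nirenberg, J. Spruck, The Dirichlet problem for nonlinear second-order elliptic equations III, *Acta Math.* 155 (1985), 261–301.

[DBW] L. Dai, J. Bao, B. Wang, The exterior Dirichlet problems of Hessian quotient equations, arXiv:2206.09069.

[Fa] Z. Fan, A generalization of Savin's small perturbation theorem for fully nonlinear elliptic equations and applications, arXiv:2509.01138.

[Gu] B. Guan, The Dirichlet problem for a class of fully nonlinear elliptic equations, *Comm. PDE* 19 (1994), 399–416.

[JLL] T. Jiang, H. Li, X. Li, The Dirichlet problem for Hessian quotient equations on exterior domains, arXiv:2205.07200.

[K] N.V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain, *Izv. Akad. Nauk SSSR Ser. Mat.* 47 (1983), 75–108.

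[LB] Y. Liao, J. Bao, Existence of classical solutions to the exterior Dirichlet problem for Hessian quotient equations, arXiv:2608.12744.

[LL] D. Li, Z. Li, On the exterior Dirichlet problem for Hessian quotient equations, *J. Differential Equations* 264 (2018), 6633–6662.

[LLu] Y.Y. Li, S. Lu, Existence and nonexistence to exterior Dirichlet problem for Monge–Ampère equation, *Calc. Var. PDE* 57 (2018), Paper 161.

[LX] Y.Y. Li, L. Xiao, Exterior Dirichlet problem for Hessian equations on a non-convex ring, arXiv:2507.08993.

[LZ] Y. Lian, K. Zhang, Pointwise regularity for locally uniformly elliptic equations and applications, arXiv:2405.07199.

[Sf] M.V. Safonov, On the classical solution of nonlinear elliptic equations of second order, *Math. USSR-Izv.* 33 (1989), 597–612.

[Sv] O. Savin, Small perturbation solutions for elliptic equations, *Comm. PDE* 32 (2007), 557–578.

[T1] N.S. Trudinger, The Dirichlet problem for the prescribed curvature equations, *Arch. Ration. Mech. Anal.* 111 (1990), 153–179.

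[T2] N.S. Trudinger, On the Dirichlet problem for Hessian equations, *Acta Math.* 175 (1995), 151–164.

[U] J. Urbas, On the existence of nonclassical solutions for two classes of fully nonlinear elliptic equations, *Indiana Univ. Math. J.* 39 (1990), 355–382.

[WB] C. Wang, J. Bao, Two necessary and sufficient conditions to the solvability of the exterior Dirichlet problem for the Monge–Ampère equation, arXiv:2401.11690.
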